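\documentclass[aps,pra,preprint,longbibliography]{revtex4-1}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{\vert #1 \rangle}

\begin{document}

\title{Engineering arbitrary multimode vibrational states in optimal logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast red and blue second-sideband driving of one ion can prepare states of $d\ge2$ vibrational modes.
With couplings bounded by $G$ and instantaneous carrier rotations, every state of the allowed parity with fewer than $N$ phonons per mode can be prepared with error $\epsilon$ in time $O(\ln(N/\epsilon))/G$, and every gate on these states takes a time of the same order.
For almost all states, the minimal time at fixed error is $[(2d-1)\ln N+O(\ln\ln N)]/G$.
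The optimal protocol squeezes the modes to about $N^d$ phonons, runs a quantum walk in the logarithm of the quadratures, and removes the squeezing.
A detour through high energies is necessary: protocols confined to $O(N)$ phonons need a time of at least $N^{d-1}/G$, up to logarithms.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a trapped ion is a set of oscillators that can be controlled through a single qubit.
Law and Eberly showed how to build any state of one oscillator, level by level, from carrier and sideband pulses \cite{Law}.
Extensions to two oscillators fill the lattice of number states in a similar way, with a number of steps polynomial in the cutoff \cite{Drobny,Strauch,Sharma}.
Second sidebands are attractive because their Rabi frequency grows linearly with the phonon number.
Gorgichuk \emph{et al.} developed a multiphoton Law--Eberly protocol and extended it to several oscillators \cite{Gorgichuk}.
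For one mode and two-quantum transitions, its sideband time is bounded by a harmonic sum, and so is logarithmic in the cutoff.

Huerta Alderete, Morales Rodr\'iguez and Rodr\'iguez-Lara proposed driving two modes on their second sidebands \cite{Huerta}.
They obtained $\mathrm{SU}(1,1)\otimes\mathrm{SU}(1,1)$ squeezed states, two-branch superpositions of these, and four ladders of beam splitter states.
These are special families.
The four ladders contain at most two of the $n+1$ independent states with $n$ phonons, so they do not span the two-mode space as stated there.
For example, $\ket{2,0}-\ket{0,2}$ is orthogonal to all of them.

Here, we show that the same Hamiltonian reaches \emph{every} state allowed by parity in logarithmic time, for any fixed number $d\ge2$ of modes.
We also find the optimal coefficient of the logarithm for almost all states.
To our knowledge, neither result was known for several modes controlled by one qubit.
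The gain is exponential over every protocol in this model that stays near the energy of the target.

Several ingredients have precedents.
Squeezing is known to amplify bosonic interactions \cite{Arenz,Burd}, and energy can be traded for other resources in qubit--oscillator processors \cite{Brenner}.
In particular, Furches and Ortiz Marrero use squeezing to transfer a given qubit register into oscillators in a time polynomial in the number of qubits, and they bound the growth of energy under squeezing \cite{Furches}.
In our problem there is no register to hold the target.
We load amplitudes along a binary tree, as Grover and Rudolph do \cite{Grover}; quantum walks with position-dependent coins were used for this purpose in Ref.~\cite{Nie}.
Qubit-mediated phase gates have been built from Fourier series; see Ref.~\cite{Yang} and the works cited there.
Our lower bound is a counting argument in the spirit of Refs.~\cite{Poulin,Lloyd}, with no restriction on the control bandwidth or the energy.

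We first present the model and state the results.
Next, we show that conditional squeezing shifts a quantum walker and that strong squeezing makes its coins fast.
We then assemble the protocols and close with the speed limit.

\section{Multimode, second-sideband driving model}

In the Lamb-Dicke regime and the rotating wave approximation, red and blue second-sideband driving gives
\begin{equation}\label{eq:H}
\hat H(t)=\sum_{j=1}^{d}\frac{\hat a_j^{\dagger2}}{2}\left[r_j(t)\hat\sigma_-+b_j(t)\hat\sigma_+\right]+\mathrm{h.c.},\qquad |r_j|+|b_j|\le G .
\end{equation}
For $d=2$, this is the model of Ref.~\cite{Huerta} with adjustable amplitudes and phases.
A \emph{protocol} of duration $T$ consists of piecewise continuous complex functions $r_j,b_j$ on $[0,T]$ and finitely many instantaneous carrier rotations of the qubit.
The carrier pulses are idealized in the same way in the ladder scheme of Ref.~\cite{Huerta}.

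The parity of each mode is conserved.
We fix $\kappa\in\{0,1\}^d$ and start from the number state $\ket{\kappa}$ with the qubit in $\ket e$, where $\hat\sigma_3\ket e=\ket e$.
For two modes, these are the four vacua of Ref.~\cite{Huerta}.
The targets lie in
\begin{equation}
\mathcal H_{M,N}=\mathrm{span}\left\{\ket{n_1,\dots,n_d}:\ n_j\equiv\kappa_j\ (\mathrm{mod}\ 2),\ M\le n_j+1\le N\right\},
\end{equation}
and $\mathcal H_N=\mathcal H_{1,N}$ contains all allowed states with fewer than $N$ phonons per mode.
Let $T_\epsilon(\Psi)$ be the infimum of the durations of protocols that take $\ket{\kappa}\ket e$ to within $\epsilon$ of $\ket\Psi\ket e$ in norm, up to a global phase.
Throughout, $d\ge2$, $N\ge3$, $0<\epsilon\le1/2$, and $C,c$ are positive constants that depend only on $d$ and may change from line to line.

\begin{theorem}\label{th:upper}
For $1\le M\le N$, every unit vector $\Psi\in\mathcal H_{M,N}$ satisfies
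\begin{equation}\label{eq:upper}
G\,T_\epsilon(\Psi)\le(2d-1)\ln N+\frac{5d-1}{2}\ln\frac NM+C\ln\frac{\ln N}{\epsilon}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:lower}
Fix $0<\mathcal F\le1$. Let $N$ be large enough, $1\le M\le N/2$, and $\Psi$ Haar random in $\mathcal H_{M,N}$.
Each of the following holds with probability at least $1-e^{-c\mathcal FN^d}$.

(a) No protocol with $GT\le(2d-1)\ln N-(4d+8)\ln\ln N$ produces a motional state $\hat\rho$ with $\langle\Psi\vert\hat\rho\ket\Psi\ge\mathcal F$.

(b) Given $E\ge N$, the same is true of protocols whose total phonon number never exceeds $E$ and that have $GT\le N^d/(E\ln^{2d+2}N)$.
\end{theorem}

\begin{corollary}\label{cor}
For fixed $\epsilon$ and Haar random $\Psi\in\mathcal H_N$, with probability tending to one,
\begin{equation}\label{eq:sharp}
G\,T_\epsilon(\Psi)=(2d-1)\ln N+O(\ln\ln N).
\end{equation}
The same formula gives the worst case over $\mathcal H_{M,N}$ whenever $N/\ln N\le M\le N/2$.
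\end{corollary}

\begin{theorem}\label{th:gate}
For every unitary $\hat V$ on $\mathcal H_N$, there is a protocol with $GT\le C\ln(N/\epsilon)$ that takes $\ket\Psi\ket e$ to within $\epsilon$ of $\hat V\ket\Psi\ket e$ for all unit $\Psi\in\mathcal H_N$, up to one global phase.
\end{theorem}

By Theorem~\ref{th:lower}, the order $\ln N$ in Theorem~\ref{th:gate} cannot be improved.
From now on, we set $G=1$.

\section{Conditional squeezing}

Write $\hat a_j=(\hat x_j+i\hat p_j)/\sqrt2$ and introduce the $\mathrm{SU}(1,1)$ generators
\begin{equation}
\hat X_j=\tfrac14(\hat x_j^2-\hat p_j^2),\qquad \hat D_j=\tfrac14(\hat x_j\hat p_j+\hat p_j\hat x_j).
\end{equation}
The choice $r_j=b_j=(\alpha_j+i\beta_j)/2$ gives $\hat H=\sum_j(\alpha_j\hat X_j+\beta_j\hat D_j)\hat\sigma_1$, with $\alpha_j^2+\beta_j^2\le1$.
Carrier rotations turn $\hat\sigma_1$ into any other Pauli matrix.
Our protocols use only these pulses.

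A wave function of definite parities is determined by its values at positive $x_j$.
We set $u_j=\ln x_j^2$ and represent it unitarily in $L^2(\mathbb R^d)$ by $e^{\sum_ju_j/4}\,\Psi(e^{u_1/2},\dots,e^{u_d/2})$.
In this representation,
\begin{equation}\label{eq:rep}
\hat x_j^2=e^{u_j},\qquad \hat D_j=-i\partial_{u_j},\qquad
\hat p_j^2=-e^{-u_j}\left(2\partial_{u_j}-\tfrac12\right)\left(2\partial_{u_j}-\tfrac32\right).
\end{equation}
Thus, the \emph{shift} $\exp(-i\,s\cdot\hat D\,\hat\sigma_3)$ translates the $\ket e$ component by $s\in\mathbb R^d$ and the $\ket g$ component by $-s$.
It takes a time $\|s\|_\infty$.

Let us fix a mesh $0<h\le1$, a gap fraction $0<\gamma\le1/4$, and a \emph{window} $y_-\le x_j^2\le y_+$ for all $j$.
Smoothing an indicator function over a length of order $\gamma h$ gives a smooth real function $\chi$ of unit $L^2$ norm, supported in $|u|\le(1-\gamma)h/2$, with
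\begin{equation}\label{eq:chi}
\|\chi-h^{-1/2}1_{|u|\le h/2}\|\le C\sqrt\gamma,\qquad\|\chi'\|\le\frac C{\gamma h},\qquad\|\chi''\|\le\frac C{(\gamma h)^2}.
\end{equation}
The \emph{tooth} $\ket v$ centered at $v\in\mathbb R^d$ has wave function $\prod_j\chi(u_j-v_j)$, and its \emph{cell} is the cube of side $h$ centered at $v$.
A \emph{comb} is a unit vector $\sum_v\ket v\ket{\xi_v}$, with qubit vectors $\xi_v$, whose cells lie in the window and have disjoint interiors.
A \emph{coin} replaces each $\xi_v$ by $e^{-i\theta_v\hat\sigma}\xi_v$, where $\hat\sigma$ is one Pauli matrix and the angles $|\theta_v|\le\pi$ are arbitrary.
A \emph{walk} is a sequence of coins and shifts, with a prescribed set of centers at each stage, that takes combs to combs.
Its \emph{length} is the total time of its shifts.
The inverse of a walk is a walk.

A \emph{grid} of depth $q$ about $v_0$ consists of the $2^{qd}$ centers with coordinates
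\begin{equation}\label{eq:grid}
v_j=v_{0,j}+\sum_{i=1}^q\pm2^{i-2}h .
\end{equation}
Its cells tile a cube of half side $w=2^{q-1}h$.

\begin{lemma}\label{lem:tree}
For a grid inside the window and any normalized amplitudes $z_v$, a walk with at most $2dq+1$ coins and length at most $dw$ takes $\ket{v_0}\ket e$ to $\sum_vz_v\ket v\ket e$.
\end{lemma}

\begin{proof}
We fix the signs in Eq.~(\ref{eq:grid}) one at a time, coordinate by coordinate and from $i=q$ down to $i=1$.
After each step, a tooth represents the signs chosen so far, and its amplitude is the square root of the total weight $\sum|z_v|^2$ of the grid points with those signs.
To fix the next sign, a $\hat\sigma_2$ coin splits each amplitude between $\ket e$ and $\ket g$ according to the weights of its two descendants.
A shift by $2^{i-2}h$ separates the descendants.
Distinct centers differ by at least $h$ in some coordinate, so a second $\hat\sigma_2$ coin can return every $\ket g$ to $\ket e$.
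A final $\hat\sigma_3$ coin supplies the phases of the $z_v$.
The length is $d(2^q-1)h/2\le dw$.
\end{proof}

Combs approximate our targets well.
The ladder matrix elements give $\|\hat D_j\Psi\|\le N$ for unit $\Psi\in\mathcal H_N$.
Suppose that a unit vector obeys this bound and has weight $\mu$ outside the cube tiled by a grid.
Project it onto the normalized indicator functions of the cells, replace each indicator by its tooth, and call this linear map $\hat P$.
The Poincar\'e inequality on each cell and Eq.~(\ref{eq:chi}) give
\begin{equation}\label{eq:approx}
\|\hat P\Psi-\Psi\|\le\sqrt\mu+C\left(hN+\sqrt\gamma\right).
\end{equation}
The next lemma controls $\mu$.

\begin{lemma}\label{lem:window}
For unit $\Psi\in\mathcal H_{M,N}$ and $0<\zeta\le1/2$, there are angles $\phi_j$ such that $e^{-i\sum_j\phi_j\hat n_j}\Psi$ has weight at most $C\sqrt\zeta$ outside the window $\zeta M\le x_j^2\le N/\zeta$.
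\end{lemma}

\begin{proof}
Since $\hat x_j^2\le2\hat n_j+1$, the weight of $x_j^2>N/\zeta$ is at most $2\zeta$ for all angles.
For the normalized Hermite function $\psi_n$, the quantity $(2n+1-x^2)\psi_n^2+\psi_n'^2$ has derivative $-2x\psi_n^2$, so it is largest at $x=0$.
There it is at most $C\sqrt{n+1}$, because $\psi_{2l}(0)^2=\pi^{-1/2}4^{-l}\binom{2l}{l}$ and $\psi_{2l+1}'(0)^2=(4l+2)\psi_{2l}(0)^2$.
Hence, $\psi_n(x)^2\le C/\sqrt{n+1}$ for $x^2\le(n+1)/2$.
Averaged over $\phi_j$, the distribution of $x_j$ is a mixture of the densities $\psi_n^2$ with $n+1\ge M$.
The average weight of $x_j^2<\zeta M$ is therefore at most $C\sqrt\zeta$, and some $\phi_j$ does at least as well.
This weight does not depend on the other angles.
\end{proof}

These angles cost no time.
Conjugating a protocol by $e^{i\sum_j\phi_j\hat n_j}$ changes only the phases of $r_j$ and $b_j$, and it preserves $\ket\kappa$ up to a phase.

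\section{Amplified squeezing}

It remains to implement the coins.
Let $\hat S=\exp(-i\ln A\sum_j\hat D_j)$ with $A\ge1$.
With the qubit in $\ket e$, we can apply $\hat S$ or $\hat S^\dagger$ in a time $\ln A$.
Between these two operations the shifts are unchanged, while
\begin{equation}\label{eq:amp}
\hat S^\dagger\hat X_j\hat S=\frac A4\hat Z_j,\qquad\hat Z_j=\hat x_j^2-\frac{\hat p_j^2}{A^2}.
\end{equation}
Define the commuting self-adjoint operators $\hat\Theta_j=2\pi\hat Z_j/y_+$.
In this squeezed frame, each \emph{signal gate} $\exp(\pm i\hat\Theta_j\hat\sigma_3/2)$ takes a time $4\pi/(y_+A)$.

To obtain the optimal coefficient, we need a number of signal gates nearly linear in the number of Fourier coefficients of the coin.
The usual product-formula estimate, through the sum of their moduli, is too weak for this.

\begin{lemma}\label{lem:fourier}
Let $B\ge2$ be a power of two and let $f(\vartheta)=\sum_kc_ke^{ik\cdot\vartheta}$ be real, with $|f|\le\pi$ and $k\in\{-B/2,\dots,B/2-1\}^d$.
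For every integer $R\ge1$, carrier rotations and at most $CRB^d$ signal gates approximate $\exp[-if(\hat\Theta)\hat\sigma]$ to within $CR^{-1}\ln^{2d+1}B$ in operator norm.
\end{lemma}

\begin{proof}
We may take $\hat\sigma=\hat\sigma_1$ and, by the spectral theorem, replace $\hat\Theta$ by a point $\vartheta$.
The matrices
\begin{equation}
\hat Y_k=c_ke^{ik\cdot\vartheta}\hat\sigma_++\mathrm{h.c.}
=e^{ik\cdot\vartheta\hat\sigma_3/2}\left(c_k\hat\sigma_++c_k^*\hat\sigma_-\right)e^{-ik\cdot\vartheta\hat\sigma_3/2}
\end{equation}
sum to $f\hat\sigma_1$.
We apply the factors $e^{-i\hat Y_k/R}$ in lexicographic order and repeat this pass $R$ times.
Each factor is a conjugated carrier rotation.
Between consecutive frequencies $k$ and $k'$, the conjugations combine into $\|k-k'\|_1$ signal gates.
One pass thus uses at most $\sum_{i=1}^d2B^i+dB\le CB^d$ of them.

To bound the error, we halve the ordered list of frequencies repeatedly.
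For a block $I$ obtained in this way, let $f_I=\sum_{k\in I}c_ke^{ik\cdot\vartheta}$, so that $\|\sum_{k\in I}\hat Y_k\|=|f_I|$.
For Hermitian matrices,
\begin{equation}
\|e^{-i\hat Y}e^{-i\hat Y'}-e^{-i(\hat Y+\hat Y')}\|\le\tfrac12\|[\hat Y,\hat Y']\|\le\tfrac12\left(\|\hat Y\|^2+\|\hat Y'\|^2\right).
\end{equation}
Merging sibling blocks from the bottom up shows that one pass differs from $e^{-if\hat\sigma_1/R}$ by at most $\sum_I|f_I|^2/(2R^2)$.
The sum runs over all blocks on $d\log_2B$ levels.

The blocks on one level are translates of a box $I_0$, with sides $l_1,\dots,l_d\le B$, by distinct vectors of the lattice $\prod_jl_j\mathbb Z$.
Let $\Delta(t)=\sum_{k\in I_0}e^{ik\cdot t}$.
The numbers $f_I(\vartheta)$ are Fourier coefficients of $t\mapsto f(\vartheta-t)\Delta(t)$ at distinct points of that lattice.
They do not change if we average this function over the translations $t_j\to t_j+2\pi i_j/l_j$, with $0\le i_j<l_j$.
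On $[-\pi,\pi]^d$ we have $|\Delta(t)|\le\prod_j\min(l_j,\pi/|t_j|)$.
Summing the harmonic series bounds the averaged function by $\pi\prod_j(3+\ln l_j)$.
Bessel's inequality then gives
\begin{equation}
\sum_{I\text{ on one level}}|f_I(\vartheta)|^2\le\pi^2(3+\ln B)^{2d}
\end{equation}
for every $\vartheta$.
Adding the levels and the $R$ passes proves the claim.
\end{proof}

\begin{proposition}\label{prop}
Suppose that $y_-h\le1$, and put $B_0=y_+/(y_-h)$.
Consider a walk with $m\ge1$ coins and length $\ell$ that begins and ends with the qubit in $\ket e$.
There is a protocol that reproduces it, with error at most $\epsilon$ on each of its input combs, in a time
\begin{equation}\label{eq:cost}
T\le\ell+2\ln\frac{B_0^d}{y_+}+C\ln\frac{m\ln(2B_0)}{\gamma\epsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta=\epsilon/(5m)$ and $L=B_0/\gamma$.
With large enough constants $C_1,C_2,C_3$, take $B$ to be the least power of two above $C_1L/\delta$, and set
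\begin{equation}\label{eq:A}
R=\left\lceil C_2\delta^{-1}\ln^{2d+1}B\right\rceil,\qquad A=C_3\,mRB^d/y_+ .
\end{equation}
We have $A\ge1$ because $B\ge B_0\ge y_+$.
The protocol applies $\hat S$, runs the walk, and applies $\hat S^\dagger$.
The shifts are exact, so we only have to treat the coins.

First, we extend the angles of a coin to a function $\theta=\sum_v\theta_v\prod_j\beta(u_j-v_j)$.
Here, $\beta$ is the trapezoid that equals one for $|u|\le(1-\gamma)h/2$ and vanishes for $|u|\ge h/2$.
Then $|\theta|\le\pi$ and $|\partial_{u_j}\theta|\le2\pi/(\gamma h)$.
Since $\theta$ vanishes outside the window and on its boundary, it extends to a $2\pi$-periodic function of the variables $\vartheta_j=2\pi x_j^2/y_+$, and it is $L$-Lipschitz in each.
So is the matrix function $F=e^{-i\theta\hat\sigma}$.
The ideal coin acts on the comb $\psi$ as $F(\hat\vartheta)$.

The product Jackson kernel is a nonnegative trigonometric polynomial of degree less than $B/2$ in each variable, with unit integral and first absolute moment at most $C/B$ \cite{DeVore}.
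Convolving $\theta$ and $F$ with it gives trigonometric polynomials $f$ and $F_B=\sum_kF_ke^{ik\cdot\vartheta}$ that satisfy, uniformly,
\begin{equation}
|f-\theta|\le\delta,\qquad|f|\le\pi,\qquad\|F_B-F\|\le\delta,\qquad\|F_B\|\le1 .
\end{equation}
Lemma~\ref{lem:fourier} therefore implements $F(\hat\Theta)$ to within $2\delta$ in operator norm.
This takes a time $CRB^d/(y_+A)\le1/m$.

Next, we compare $F(\hat\Theta)\psi$ with $F(\hat\vartheta)\psi$.
Equations~(\ref{eq:rep}) and (\ref{eq:chi}), together with the disjointness of the cells, give
\begin{equation}
\|\hat x_j^2\psi\|\le y_+,\qquad\|\hat D_j\psi\|\le\frac C{\gamma h}\le CB,\qquad\|\hat p_j^2\psi\|\le\frac C{y_-\gamma^2h^2}\le\frac{CB^2}{y_+}.
\end{equation}
For real numbers $|s_j|\le\pi B/y_+$, it follows that
\begin{equation}
\left\|\hat p_j^2\,e^{i\sum_ls_l\hat x_l^2}\psi\right\|=\left\|\left(\hat p_j^2+8s_j\hat D_j+4s_j^2\hat x_j^2\right)\psi\right\|\le\frac{CB^2}{y_+}.
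\end{equation}
By Duhamel's formula and Eq.~(\ref{eq:amp}), every frequency $k$ of $F_B$ obeys
\begin{equation}
\left\|\left(e^{ik\cdot\hat\Theta}-e^{ik\cdot\hat\vartheta}\right)\psi\right\|\le\frac{CB^3}{(y_+A)^2}.
\end{equation}
The Parseval and Cauchy--Schwarz inequalities give $\sum_k\|F_k\|\le\sqrt2B^{d/2}$.
Since $3+d/2\le2d$ for $d\ge2$,
\begin{equation}
\left\|\left[F_B(\hat\Theta)-F_B(\hat\vartheta)\right]\psi\right\|\le C\left(\frac{B^d}{y_+A}\right)^2\le\delta .
\end{equation}
Replacing $F_B$ by $F$ in both terms adds $2\delta$.

Each coin thus has error at most $5\delta$ on the ideal comb.
All implemented operations are unitary, so these errors add to at most $\epsilon$.
The duration is at most $\ell+2\ln A+1$, and Eq.~(\ref{eq:A}) gives Eq.~(\ref{eq:cost}).
\end{proof}

\section{State and gate synthesis}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Take $\zeta=c\epsilon^4$ and $\gamma=c\epsilon^2$ with $c$ small, and use the window $y_-=\zeta M$, $y_+=N/\zeta$.
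By Lemma~\ref{lem:window}, we may assume that $\Psi$ has weight at most $C\sqrt\zeta$ outside it.
The window is a cube with center $v_0=(u_0,\dots,u_0)$ and half side $w$, where
\begin{equation}
u_0=\ln N-\tfrac12\ln\frac NM,\qquad w=\tfrac12\ln\frac NM+\ln\frac1\zeta .
\end{equation}
Choose the least $q$ for which $h=2^{1-q}w\le c\epsilon/N$.
Then $h>c\epsilon/(2N)$, $y_-h\le1$, and $q\le C\ln(N/\epsilon)$.
By Eq.~(\ref{eq:approx}) and normalization, $\ket\Psi\ket e$ is within $\epsilon/4$ of a comb on the grid of depth $q$ about $v_0$, with the qubit in $\ket e$.

We begin the protocol by shifting $\ket\kappa\ket e$ by $v_0$, which takes a time $u_0$.
The state $\ket\kappa$ has weight at most $C\sqrt\zeta$ outside $\zeta\le x_j^2\le1/\zeta$, and shifts commute with $\hat D_j$.
By Eq.~(\ref{eq:approx}), the shifted state is within $\epsilon/4$ of a comb on a grid about $v_0$ with the same mesh and half side $\ln(1/\zeta)\le w'\le\min\{w,2\ln(1/\zeta)\}$.

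The inverse of the walk in Lemma~\ref{lem:tree} collects this comb into the single tooth $\ket{v_0}$.
A second such walk spreads the tooth into the comb of the target.
The combined walk has
\begin{equation}
m\le C\ln\frac N\epsilon,\qquad\ell\le\frac d2\ln\frac NM+3d\ln\frac1\zeta,\qquad
\frac{B_0^d}{y_+}\le\epsilon^{-C}N^{d-1}\left(\frac NM\right)^d .
\end{equation}
We run it with error $\epsilon/2$ by Proposition~\ref{prop}.
Adding $u_0$ to Eq.~(\ref{eq:cost}) gives Eq.~(\ref{eq:upper}).
\end{proof}

When $M$ is comparable to $N$, the schedule is simple.
Up to lower-order terms, we squeeze for a time $d\ln N$, write the target at about $N^d$ phonons, and unsqueeze for a time $(d-1)\ln N$.

A gate needs polynomially many shifts.
We keep their total length small by first packing the teeth into a tiny region.

\begin{proof}[Proof of Theorem~\ref{th:gate}]
Keep $\zeta$ and $\gamma$ as above, but take $y_-=\zeta/N$ and $y_+=N/\zeta$, so that $v_0=0$ and $w=\ln(N/\zeta)$.
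For unit $\Psi\in\mathcal H_N$, the probability density of $x_j$ is bounded by $2\|\hat p_j\Psi\|\le2\sqrt{2N}$.
Hence, every such state has weight at most $C\sqrt\zeta$ outside the window.
Tile the window with a coarse grid of $\mathcal N=2^{qd}$ cells and mesh $h_0\in(c\epsilon/2N,\,c\epsilon/N]$.
Use teeth of the finer mesh $h=2^{-q'}h_0$, with the least $q'\ge1$ such that $\mathcal N^22^qh\le1$.
Both $\mathcal N$ and $1/h$ are at most $(N/\epsilon)^C$.

Let $\ket{\tilde v}$ be the uniform superposition of the teeth that fill the coarse cell centered at $v$.
It is supported in that cell and is within $C\sqrt\gamma$ of its normalized indicator.
As in Eq.~(\ref{eq:approx}), we obtain a linear map $\hat P$ from $\mathcal H_N$ to the span of the $\ket{\tilde v}$ with $\|\hat P\Psi-\Psi\|\le\epsilon/16$ for all unit $\Psi$.
The isometry $\hat P_0$ in its polar decomposition obeys $\|\hat P_0\Psi-\Psi\|\le\epsilon/8$.
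Choose a unitary $\hat V'$ on that span with $\hat V'\hat P_0=\hat P_0\hat V$.
It suffices to implement $\hat V'$ with error $\epsilon/2$, which we do in four steps.

(i) Run the inverse walk of Lemma~\ref{lem:tree} in all coarse cells at once.
This takes each $\ket{\tilde v}$ to the single tooth $\ket v$ and has length at most $dh_0$.

(ii) The centers now have coordinates $\sum_i\pm2^{i-2}h_0$.
For each coordinate and for $i=1,\dots,q$ in this order, flip the qubit where the $i$-th sign is negative, shift by $-2^{i-2}(h_0-h)$, and undo the flip.
This replaces $h_0$ by $h$ in the $i$-th term.
Each term remains at least twice as large as the preceding one, so the centers stay at least $h$ apart.
The length is at most $dw$, and the teeth end in a cube of side $2^qh$.

(iii) Up to a phase, $\hat V'$ is a product of at most $\mathcal N^2$ two-level $\mathrm{SU}(2)$ rotations.
To rotate the teeth at $v$ and $v'$, flip the qubit at $v'$ and shift by $(v'-v)/2$.
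The two amplitudes now form the qubit vector of a single tooth, and all other teeth have moved rigidly.
Apply the rotation to that vector with three coins, using Euler angles, and undo the shift and the flip.
Each rotation has length at most $2^qh$, so all of them together have length at most one.

(iv) Undo steps (ii) and (i).

This walk stays in the window and has $\ell\le C\ln(N/\epsilon)$ and $m,B_0\le(N/\epsilon)^C$.
Proposition~\ref{prop} completes the proof.
\end{proof}

\section{Speed limit}

We now consider an arbitrary protocol in the frame of its carrier rotations, which does not affect the motional state.
There, $\hat H=\hat H_++\hat H_+^\dagger$, where $\hat H_+$ is the displayed sum in Eq.~(\ref{eq:H}) conjugated by a time-dependent qubit unitary.
It raises
\begin{equation}
\hat K=\sum_{j=1}^d\left(\frac{\hat n_j}{2}+\frac34\right)
\end{equation}
by one.
Each red or blue term couples disjoint pairs of basis states, with matrix elements proportional to $\sqrt{(n+1)(n+2)}/2\le n/2+3/4$.
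Therefore, for every real $\alpha$,
\begin{equation}\label{eq:form}
\left|\left\langle e^{i\alpha}\hat H_++e^{-i\alpha}\hat H_+^\dagger\right\rangle\right|\le\langle\hat K\rangle .
\end{equation}
Let $\hat\Pi_E$ project onto $\hat K\le E$.
We also have $\|\hat H\hat\Pi_E\|\le2dE$.

\begin{lemma}\label{lem:tail}
Let a unit vector in the range of $\hat\Pi_{E_0}$, $E_0\ge1$, evolve forward or backward for a time $t$.
Then
\begin{equation}
\|(1-\hat\Pi_E)\psi(t)\|\le\exp\left(1-\frac{Ee^{-t}}{2E_0}\right).
\end{equation}
\end{lemma}

\begin{proof}
First truncate $\hat H$ to $\hat\Pi_\Lambda\hat H\hat\Pi_\Lambda$ with $\Lambda\ge E_0$.
Let $\lambda(t)$ solve $\dot\lambda=-\sinh\lambda$ with $\lambda(0)=1/E_0$, and put $\varphi=e^{\lambda\hat K}\psi$.
Since $e^{\lambda\hat K}\hat H_+e^{-\lambda\hat K}=e^\lambda\hat H_+$, Eq.~(\ref{eq:form}) gives
\begin{equation}
\frac{d}{dt}\|\varphi\|^2\le2\left(\dot\lambda+\sinh\lambda\right)\langle\varphi\vert\hat K\ket\varphi=0 .
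\end{equation}
Thus, $\|\varphi(t)\|\le e$.
The claim follows from
$\lambda(t)\ge2\tanh[\lambda(t)/2]=2e^{-t}\tanh[1/(2E_0)]\ge e^{-t}/(2E_0)$.
The bound is uniform in $\Lambda$.
By Duhamel's formula, the truncated evolutions converge as $\Lambda\to\infty$ to the evolution under Eq.~(\ref{eq:H}), which inherits the bound.
\end{proof}

Divide $[0,T]$ into $J$ equal intervals with propagators $\hat U_1,\dots,\hat U_J$, and define
\begin{equation}\label{eq:tilde}
\ket{\tilde\psi}=\hat\Pi_E\hat U_J\hat\Pi_E\cdots\hat\Pi_E\hat U_1\hat\Pi_E\ket\kappa\ket e .
\end{equation}
However fast the controls vary, few such vectors can be distinguished.

\begin{lemma}\label{lem:cover}
Let $N$ be large, $E\ge N$, and $4dET\le J\le N^{d+1}$.
The vectors $\tilde\psi$ of all protocols of duration $T$ are covered by $\exp(CJ\ln^{2d+1}N)$ balls of radius $1/N$, whose centers have norm at most one.
\end{lemma}

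\begin{proof}
Let $\delta=1/(4JN)$ and $\nu=\lceil\log_2(1/\delta)\rceil$, so that $\nu\le C\ln N\le E$.
A product of $\nu+1$ Hamiltonians at arbitrary times has norm at most $(4dE)^{\nu+1}$ on the range of $\hat\Pi_E$.
Each interval has length at most $1/(4dE)$.
On this range, the Dyson series of $\hat U_i$ truncated at order $\nu$ therefore has remainder at most $1/(\nu+1)!\le\delta$.

The truncated series is a polynomial of degree at most $2\nu$ in the $\hat a_j$ and $\hat a_j^\dagger$, with $2\times2$ matrix coefficients.
By normal ordering, these polynomials span a space of complex dimension at most $\mathcal D=4(2\nu+1)^{2d}$.
Every contraction $\hat\Pi_E\hat U_i\hat\Pi_E$ thus lies within $\delta$ of one fixed linear space of dimension at most $\mathcal D$.

Take a maximal $4\delta$-separated family of these contractions.
Their approximants in that space are $2\delta$-separated and have norm at most two.
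By comparing volumes, the family has at most $(1+2/\delta)^{2\mathcal D}$ members.
Replacing each of the $J$ factors in Eq.~(\ref{eq:tilde}) by a nearest member changes $\tilde\psi$ by at most $4J\delta=1/N$.
There are at most $(1+2/\delta)^{2\mathcal DJ}\le\exp(CJ\ln^{2d+1}N)$ choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By padding with idle time, we may assume that $T$ equals the stated bound.
For part (a), set
\begin{equation}
Q=\sqrt{Ne^T}=\frac{N^d}{\ln^{2d+4}N},\qquad E=4d(d+3)\,Q\ln N,\qquad J=\lceil4dET\rceil .
\end{equation}
Then $J\le CN^d/\ln^{2d+2}N$.
The initial state lies in the range of $\hat\Pi_{2d}$.
For either qubit state $s\in\{e,g\}$, the target $\ket\Psi\ket s$ lies in the range of $\hat\Pi_{2dN}$.

If $e^t\le Q$, Lemma~\ref{lem:tail} shows that the forward-evolved initial state has norm at most $eN^{-d-3}$ outside the range of $\hat\Pi_E$ at time $t$.
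If $e^t>Q$, then $Ne^{T-t}<Q$, and the same bound holds for the backward-evolved target.
We insert the projectors of Eq.~(\ref{eq:tilde}) into the transition amplitude, working forward from the start at the early times and backward from the end at the late times.
Telescoping on each side gives
\begin{equation}\label{eq:insert}
\left|\langle\Psi,s\vert\hat U_J\cdots\hat U_1\ket{\kappa,e}-\langle\Psi,s\ket{\tilde\psi}\right|\le(J+1)\,eN^{-d-3}\le\frac1N .
\end{equation}

If the motional fidelity is at least $\mathcal F$, the transition amplitude has modulus at least $\sqrt{\mathcal F/2}$ for some $s$.
By Eq.~(\ref{eq:insert}) and Lemma~\ref{lem:cover}, one of $\exp(CN^d/\ln N)$ fixed centers then has overlap at least $\sqrt{\mathcal F/2}-2/N\ge\sqrt{\mathcal F}/2$ with $\ket\Psi\ket s$.
For a given center and a given $s$, this has Haar probability at most $(1-\mathcal F/4)^{\dim\mathcal H_{M,N}-1}$.
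Since $\dim\mathcal H_{M,N}\ge cN^d$, a union bound proves (a).

For part (b), use the given $E$ and $J=\lceil4dET\rceil\le CN^d/\ln^{2d+2}N$.
For large $N$, the state always lies in the range of $\hat\Pi_E$, so $\tilde\psi$ is exactly the final state.
The same union bound applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Error $\epsilon\le1/2$ implies fidelity at least $1/2$, so Theorem~\ref{th:lower}(a) gives both lower bounds.
The worst-case upper bound follows directly from Theorem~\ref{th:upper}.
For Haar random $\Psi\in\mathcal H_N$, take $M=\lceil N/\ln N\rceil$.
The expected weight outside $\mathcal H_{M,N}$ is the corresponding fraction of the dimension, at most $C/\ln N$.
By Markov's inequality, $\Psi$ is within $\epsilon/2$ of a unit vector of $\mathcal H_{M,N}$ with probability at least $1-C/(\epsilon^2\ln N)$.
We apply Theorem~\ref{th:upper} to that vector with error $\epsilon/2$.
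\end{proof}

\section{Conclusion}

We showed that second-sideband driving of one ion synthesizes every parity-allowed state and gate of several modes in a time logarithmic in the phonon cutoff.
For almost all states, the optimal time is $(2d-1)\ln N/G$ to leading order; for the two-mode model of Ref.~\cite{Huerta}, it is $3\ln N/G$.
The coefficient has a simple origin.
A generic target has of order $N^d$ amplitudes, and the rate at which they can be written is proportional to the phonon number, up to logarithms.
The modes must therefore climb to about $N^d$ phonons and come back to $N$, while the logarithm of their energy changes at a rate of at most $G$.

Special states can be faster; the $m$-th state of a ladder in Ref.~\cite{Huerta} takes a time $(\pi/2G)\ln m+O(1/G)$.
For the worst case over all of $\mathcal H_N$, our bounds place the coefficient between $2d-1$ and $(9d-3)/2$.
We have not determined it, nor the optimal coefficient for gates.

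These are results about the ideal model.
For a typical target, our protocol uses about $N^d$ carrier rotations, whose duration is not counted.
It also requires the Lamb-Dicke and rotating wave approximations to hold, and decoherence to be negligible, at about $N^d$ phonons.
When an experiment limits the phonon number to $E$, Theorem~\ref{th:lower}(b) shows that the time for a typical target is at least $N^d/(GE)$, up to logarithms.

\end{document}
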